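# The free boundary Alexandrov–Fenchel inequalities via an ordinary differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheuer, Wang and Xia proved sharp inequalities between quermassintegrals of convex free boundary hypersurfaces in a ball, using a fully nonlinear parabolic boundary value problem. We give a short proof that replaces this problem by an explicit ordinary differential equation. Monotonicity follows from the classical inequality for mixed volumes of two convex bodies. The same proof gives the inequalities for all pairs of quermassintegrals, as those authors conjectured.

## 1. Introduction

Let $n\ge2$, let $B\subset\mathbb R^{n+1}$ be the closed unit ball, and put $S=\partial B$ and $\omega_n=|S|$. A *convex free boundary hypersurface* is a smoothly embedded closed $n$-disc $\Sigma\subset B$, with unit normal $\nu$, such that

- $\Sigma\cap S=\partial\Sigma$, and $\langle x,\nu\rangle=0$ on $\partial\Sigma$;
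- the principal curvatures $\kappa_1,\dots,\kappa_n$ (the eigenvalues of $d\nu$) are nonnegative.

Let $K$ be the closure of the component of $B\setminus\Sigma$ out of which $\nu$ points, and let $D=K\cap S$. Write $H_j=\sigma_j(\kappa)/\binom nj$, with $H_0=1$ and $H_{n+1}=0$. Let $H_j^S$ be the normalized mean curvatures of $\partial D$ in $S$. The spherical quermassintegrals of $D$ are
$$W_0^S=|D|,\qquad W_1^S=\frac{|\partial D|}n,\qquad W_j^S=\frac1n\int_{\partial D}H^S_{j-1}+\frac{j-1}{n-j+2}W^S_{j-2}.$$
Following [SWX], define $W_0=|K|$, $W_1=|\Sigma|/(n+1)$ and
$$(n+1)W_k=\int_\Sigma H_{k-1}+\frac{k-1}{n-k+2}W^S_{k-2},\qquad 2\le k\le n+1.$$
A *cap* $C_r$ is the part in $B$ of a sphere of radius $r$ orthogonal to $S$, and $C_\infty$ is a flat disc through $0$. Put $f_k(r)=W_k(C_r)$. We check in Section 2 that $f_k$ is strictly increasing for $k\le n$.

**Theorem.** *Let $\Sigma$ be a convex free boundary hypersurface. Then $W_{n+1}(\Sigma)=\frac{\omega_n}{2(n+1)}$, and for $0\le k<l\le n$,*
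$$W_l(\Sigma)\ \ge\ f_l\circ f_k^{-1}\big(W_k(\Sigma)\big).\tag{1}$$
*Equality holds in (1) if and only if $\Sigma$ is a cap or a flat disc.*

### Previous results

The value of $W_{n+1}$ and the case $l=n$ form the main theorem of Scheuer, Wang and Xia [SWX], who conjectured the remaining cases. Weng and Xia [WeX] extended their method to capillary hypersurfaces. Other curvature flows gave the case $k=0$ [HWYZ] and some further cases [PY]. Pan and Scheuer [PS] proved (1) for all pairs under the stronger assumption of horocap-convexity, and list the convex case as open. The analogues for closed convex hypersurfaces in the sphere and in hyperbolic space were recently proved in [LWZ] and [WZ].

### What is new

All proofs of the theorem of [SWX] known to me use a fully nonlinear parabolic flow with a boundary condition. They need barriers, curvature estimates up to the boundary, and regularity theory for oblique boundary problems. The proof in [SWX] also uses a Heintze–Karcher inequality and a separate approximation theorem for weakly convex hypersurfaces.

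The proof below needs none of these, and it assumes no result about free boundary hypersurfaces. To my knowledge, (1) for all pairs under convexity alone is also new. There are two steps. Fix a suitable unit vector $e$ and let
$$X=\langle x,e\rangle x-\tfrac12(1+|x|^2)e$$
be the conformal field used by Wang and Xia [WX].

1. The integrals of $\langle X,\nu\rangle H_k$ and $\langle x,e\rangle H_k$ are consecutive mixed volumes of two explicit convex bodies (Section 3).
2. We move $\Sigma$ with normal speed $\langle x,e\rangle-\lambda(t)\langle X,\nu\rangle$, where the *number* $\lambda(t)$ is chosen to keep $W_l$ fixed. By step 1, $W_k$ does not decrease. The motion is given by an ODE, which pulls every principal curvature towards $\lambda(t)$ (Section 4).

The speed is modelled on that of [SWX], with the pointwise curvature quotient replaced by a quotient of integrals. Step 1 is a free boundary counterpart of Xu's interpretation of weighted curvature integrals of closed hypersurfaces in space forms as mixed volumes [Xu]; see also [BH]. Low-order weighted inequalities with free boundary were obtained from Reilly formulas in [G] and [CHL].

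### Classical tools

For convex bodies $P,Q\subset\mathbb R^{n+1}$ with interior and $\tau\ge0$, the theorems of Minkowski and Alexandrov–Fenchel [S, §§5.1, 7.3] give
$$|P+\tau Q|=\sum_{k=0}^{n+1}\binom{n+1}k v_k\tau^k,\qquad v_k>0,\qquad v_k^2\ge v_{k-1}v_{k+1}.\tag{2}$$
The Appendix recalls a short proof of the inequality.

We also use Newton's inequality $H_j^2\ge H_{j-1}H_{j+1}$ for $1\le j<n$. For positive curvatures it is strict unless they are all equal.

Finally, if a hypersurface of dimension $d$ in a space form of curvature $\epsilon$ moves with velocity $\varphi\nu$, then [R]
$$\partial_t(H_j\,dA)=\Big[(d-j)H_{j+1}\varphi-\epsilon jH_{j-1}\varphi-\tbinom dj^{-1}\operatorname{div}(T_{j-1}\nabla\varphi)\Big]dA.\tag{3}$$
Here the Newton tensor $T_{j-1}$ has eigenvalues $\partial\sigma_j/\partial\kappa_i$.

## 2. Preliminaries

For a unit vector $e$, we use the following functions on $\Sigma$:
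$$s=\langle x,e\rangle,\qquad w=-\langle\nu,e\rangle,\qquad \rho=\tfrac12(1-|x|^2),\qquad u=-\langle x,\nu\rangle .$$
Thus $X=sx-(1-\rho)e$, and $\rho=u=0$ on $\partial\Sigma$. Call $e$ *admissible* for $\Sigma$ if $s>0$ and $w>0$ on $\Sigma$.

**Lemma 1.** *Let $\Sigma$ be a convex free boundary hypersurface.*

*(a) $K$ is convex, $u\ge0$, and $D=\Gamma\cap S$, where $\Gamma$ is the cone*
$$\Gamma=\{z:\langle z,\nu(p)\rangle\le0\ \text{ for all }p\in\partial\Sigma\}.$$

*(b) If $\Sigma$ is not a flat disc, it has an admissible vector.*

*(c) If $e$ is admissible, then $e\in K$ and $0\notin K$. Moreover, the intrinsic distance of $\Sigma$ satisfies $d_\Sigma(p,q)\le|p-q|/\min w$.*

*Proof.* (a) If the connected set $\operatorname{int}K$ were not convex, some segment in $K$ with endpoints in $\operatorname{int}K$ would meet $\partial K$. This segment lies in the open ball, where $K$ is locally convex. So its intersection with $\partial K$ is both open and closed in it, a contradiction.

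Hence $K$ is convex and $K\subset\Gamma$. The connected set $S\cap\operatorname{int}\Gamma$ meets $D$ and misses $\partial D$, so $D=\Gamma\cap S$. If $x\in\Sigma$ and $0<|x|<1$, then $x/|x|\in K$. Therefore $\langle x/|x|-x,\nu\rangle\le0$, which gives $u\ge0$.

(b) Suppose $\Gamma$ contains a line. Then $\Gamma$ equals its tangent cone at a nonzero point of that line. This is a half-space, since $\partial\Gamma\setminus\{0\}$ is smooth. Then $K$ is a half-ball and $\Sigma$ is flat.

So $\Gamma$ contains no line. In particular $0\notin\Sigma$, because otherwise $\Gamma$ would contain the tangent half-space of $K$ at $0$. The dual cone $\Gamma^*=\{v:\langle v,\cdot\rangle\ge0\text{ on }\Gamma\}$ has interior. The interiors of $\Gamma$ and $\Gamma^*$ meet: otherwise some $v\neq0$ would be nonnegative on $\Gamma$ and nonpositive on $\Gamma^*$, giving $v\in\Gamma^*$ and $|v|^2\le0$.

Take a unit vector $e$ in both interiors. Then $s>0$, since $\Sigma\subset\Gamma\setminus\{0\}$. Also $\langle z,\nu\rangle\le-u\le0$ for all $z\in K$. Hence $-\nu\in\Gamma^*$ and $w>0$.

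(c) Since $w>0$, we have $e\in D$ and $-e\notin D$. So the minimum of $\langle\cdot,e\rangle$ on $K$ is attained on $\Sigma$ and is positive. In particular $0\notin K$. The outer normals of $K$ thus have positive $e$-component on $D$ and negative $e$-component on $\Sigma$. So $\Sigma$ is a graph over the convex projection of $K$ to $e^\perp$. Lifting a segment to this graph multiplies its length by at most $1/\min w$. ∎

The next formula is from [SWX]; we include its proof.

**Lemma 2.** *Along a smooth family of convex free boundary hypersurfaces with normal speed $\varphi$,*
$$\frac{d}{dt}W_k=\frac{n+1-k}{n+1}\int_\Sigma H_k\varphi,\qquad 0\le k\le n+1.$$

*Proof.* After reparametrizing, the velocity is $\varphi\nu$. The outer conormal of $\partial\Sigma$ is $x$. Differentiating $\langle x,\nu\rangle=0$ along $\partial\Sigma$ shows that $x$ is a principal direction. The other $n-1$ principal curvatures are those of $\partial D$ in $S$. Differentiating in time gives $\langle\nabla\varphi,x\rangle=\varphi$ on $\partial\Sigma$.

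The cases $k=0,1$ are the first variations of volume and area. For $k\ge2$, (3) gives
$$\frac d{dt}\int_\Sigma H_{k-1}=(n+1-k)\int_\Sigma H_k\varphi-\frac{k-1}n\int_{\partial D}H^S_{k-2}\varphi .$$
Applied to $\partial D\subset S$, (3) gives $\frac d{dt}W^S_j=\frac{n-j}n\int_{\partial D}H_j^S\varphi$ by induction on $j$. So the boundary terms cancel. ∎

The caps $C_r=\{x\in B:1+|x|^2=2\sqrt{1+r^2}\,\langle x,e\rangle\}$ move with positive normal speed as $r$ grows. So $f_k'>0$ for $k\le n$, and $f_{n+1}$ is constant. Each $f_k$ is continuous at $r=\infty$. As $r\to0$, we have $\int_{C_r}H_{k-1}=r^{n+1-k}(\omega_n/2+o(1))$, and $W_j^S\to0$ for $j<n$. Hence
$$f_k(0+)=0\quad(k\le n),\qquad f_{n+1}\equiv\frac{\omega_n}{2(n+1)}.\tag{4}$$

## 3. Two convex bodies

**Proposition 3.** *Let $e$ be admissible for $\Sigma$. There are positive numbers $a_0,\dots,a_{n+1}$ such that*
$$\int_\Sigma\langle X,\nu\rangle H_k=a_k,\qquad \int_\Sigma sH_k=a_{k+1}\qquad(0\le k\le n),\tag{5}$$
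*and the ratios $\lambda_k=a_{k+1}/a_k$ satisfy $\lambda_0\ge\lambda_1\ge\dots\ge\lambda_n$.*

In particular, this reproves the Minkowski formulas of [WX].

*Proof.* Let $z'$ denote the projection of $z$ to $e^\perp$, and let $h_K(\xi)=\max_{z\in K}\langle z,\xi\rangle$. In $e^\perp\times\mathbb R$ define
$$P=\{(z',\zeta):z\in K,\ |\zeta|\le\tfrac12(1-|z|^2)\},$$
$$Q=\{(\xi',\zeta):\xi\in B,\ |\zeta|\le-h_K(\xi)\}.$$
Both are projections of compact convex sets, and both are symmetric in $\zeta$. Both have interior; for $Q$ this follows from $0\notin K$.

Fix $x\in\Sigma$ and put $\tilde x=(x',\rho)\in P$ and $\tilde\nu=(\nu',u)\in Q$. The point $y=x+(s/w)\nu$ lies in $e^\perp$. We claim that the linear function $\ell(z',\zeta)=\langle y,z'\rangle+\zeta$ is maximized on $P$ at $\tilde x$, and on $Q$ at $\tilde\nu$. On $P$,
$$\ell\le\tfrac12(1+|y|^2-|y-z|^2)\le\ell(\tilde x),$$
because $x$ is the point of $K$ nearest to $y$. On $Q$,
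$$\ell\le\langle y,\xi\rangle-h_K(\xi)\le\langle y-x,\xi\rangle\le s/w=\ell(\tilde\nu).$$
So for $\tau\ge0$, the map $\Phi_\tau=\tilde x+\tau\tilde\nu$ sends $\Sigma$ into $\partial(P+\tau Q)$.

The linear map $Lv=(v',-\langle x,v\rangle)$ has $|\det L|=s$. If $E_1,\dots,E_n$ is an orthonormal principal frame at $x$, direct computation gives
$$\tilde x=L(X/s),\qquad\tilde\nu=L\nu,\qquad d\Phi_\tau(E_i)=(1+\tau\kappa_i)LE_i.\tag{6}$$
Thus $\Phi_\tau$ is an immersion. It sends $\partial\Sigma$ into $\{\zeta=0\}$, and it sends the interior of $\Sigma$ into the open topological disc $\partial(P+\tau Q)\cap\{\zeta>0\}$. The latter map is a proper local homeomorphism, hence a covering, hence a homeomorphism.

Put $J_\tau=\prod_i(1+\tau\kappa_i)=\sum_k\binom nkH_k\tau^k$. By (6), the outward flux of a vector $Lv$ through $\Phi_\tau(\Sigma)$ has density $s\langle v,\nu\rangle J_\tau$ on $\Sigma$. The sign is correct because $\ell(L\nu)>0$.

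Let $F(\tau)=\frac12|P+\tau Q|$ be the volume between $\Phi_\tau(\Sigma)$ and $\{\zeta=0\}$. The flux of the velocity $\tilde\nu$ is $F'$. By the divergence theorem, the flux of the position vector $\tilde x+\tau\tilde\nu$ is $(n+1)F$. Therefore
$$F'=\int_\Sigma sJ_\tau,\qquad (n+1)F-\tau F'=\int_\Sigma\langle X,\nu\rangle J_\tau .$$
Take $v_k$ from (2) and set $a_k=\frac{n+1}2v_k$. The two left sides are $\sum\binom nk a_{k+1}\tau^k$ and $\sum\binom nka_k\tau^k$. Comparing coefficients gives (5), and (2) gives $\lambda_{k-1}\ge\lambda_k$. ∎

## 4. The deformation

Fix $1\le l\le n$. Starting from the position and normal of $\Sigma$, we solve
$$\dot x=s(\nu-\lambda x)+\lambda(1-\rho)e,\qquad \dot\nu=-w(\nu-\lambda x)-(1+\lambda u)e,\tag{7}$$
where $\Sigma_t$ is the image of $x(\cdot,t)$ and
$$\lambda(t)=\lambda_l(\Sigma_t)=\int_{\Sigma_t}sH_l\Big/\int_{\Sigma_t}sH_{l-1}.$$
The first equation says $\dot x=s\nu-\lambda X$.

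**Proposition 4.** *If $e$ is admissible for $\Sigma$, then (7) has a smooth solution for all $t\ge0$. Each $\Sigma_t$ is a convex free boundary hypersurface with normal $\nu$, for which $e$ is admissible. Its principal curvatures are positive for $t>0$. There are $r\in(0,\infty)$ and times $t_j\to\infty$ such that $W_k(\Sigma_{t_j})\to f_k(r)$ for all $k$.*

*Proof.* **Local existence.** In oriented coordinates, $\binom njH_j\,dA$ is the coefficient of $\tau^j$ in
$$\det\big(\nu,\partial_1(x+\tau\nu),\dots,\partial_n(x+\tau\nu)\big).$$
This defines $\lambda$ for arbitrary $C^1$ pairs $(x,\nu)$, as a quotient of integrals of polynomials in $x,\nu,dx,d\nu$. So (7) is a smooth ODE on the open subset of $C^1(\Sigma,\mathbb R^{2n+2})$ where the denominator is nonzero. Initially the denominator is $a_l>0$, so the Picard–Lindelöf theorem applies.

Once $\lambda(t)$ is known, (7) is a smooth ODE in $\mathbb R^{2n+2}$ for each point separately. Hence the solution is smooth. For a short time, $x$ remains an embedding and $s,w,\lambda$ remain positive.

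**Convexity and the boundary condition.** From (7), $\langle\nu,\dot\nu\rangle=w(1-|\nu|^2)$, so $|\nu|=1$ persists. Put $Z=\nu-\lambda x$ and define the skew-symmetric map
$$\Omega v=\langle v,e\rangle Z-\langle v,Z\rangle e.$$
Then $\dot\nu=\Omega\nu$. Transport an initial orthonormal principal frame by $\dot E_i=\Omega E_i$. The frame $(E_1,\dots,E_n,\nu)$ stays orthonormal.

The derivatives $(\xi,\eta)$ of $(x,\nu)$ in a fixed direction tangent to $\Sigma$ satisfy the linearization of (7):
$$\begin{aligned}\dot\xi&=s(\eta-\lambda\xi)+\langle\xi,e\rangle Z+\lambda\langle x,\xi\rangle e,\\ \dot\eta&=w(\lambda\xi-\eta)+\langle\eta,e\rangle Z+\lambda\big(\langle x,\eta\rangle+\langle\xi,\nu\rangle\big)e.\end{aligned}$$
For $\xi,\eta\perp\nu$, the right sides are $s(\eta-\lambda\xi)+\Omega\xi$ and $w(\lambda\xi-\eta)+\Omega\eta$. By uniqueness, the derivatives in the direction $E_i(0)$ are $\xi=\alpha_iE_i$ and $\eta=\beta_iE_i$, where $(\alpha_i,\beta_i)$ starts at $(1,\kappa_i)$ and solves
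$$\dot\alpha=s(\beta-\lambda\alpha),\qquad\dot\beta=w(\lambda\alpha-\beta).\tag{8}$$
Directly from (7), the pair $(\alpha,\beta)=(\rho,u)$ also solves (8).

The linear system (8) has positive off-diagonal coefficients. So a solution with $\alpha(0)>0$ and $\beta(0)\ge0$ has $\alpha,\beta>0$ for $t>0$, while a solution starting at $0$ stays there. Applied to $(\rho,u)$, this shows that interior points stay in the open ball and that the free boundary condition persists. Applied to $(\alpha_i,\beta_i)$, it shows that $\Sigma_t$ has principal curvatures $\kappa_i=\beta_i/\alpha_i>0$ for $t>0$.

**Estimates.** Let $[0,T)$ be the maximal interval on which the solution exists, $x$ is an embedding, and $s,w,\lambda>0$. By (8),
$$\dot\kappa_i=(w+s\kappa_i)(\lambda-\kappa_i).\tag{9}$$
Let $m(t)$ and $M(t)$ be the least and greatest principal curvatures on $\Sigma_t$. Since $mH_{l-1}\le H_l\le MH_{l-1}$, we have $m\le\lambda\le M$. By (9), $m$ is nondecreasing and $M$ is nonincreasing.

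Using $u\ge0$ and $1-\rho\ge|x|\ge s^2$, we get from (7)
$$\dot s=-sw+\lambda(1-\rho-s^2)\ge-s,$$
$$\dot w=1-w^2+\lambda(u-sw)\ge1-(1+M(0))w .$$
Thus $s\ge s(0)\exp(-t)$, and $w\ge\delta$ for a constant $\delta>0$. Evaluating (9) at extremal curvatures gives $M'\le\delta(\lambda-M)$ and $m'\ge\delta(\lambda-m)$ for almost every $t$. Hence
$$M-m\le M(0)\exp(-\delta t).\tag{10}$$

Suppose $T<\infty$. Since $|\dot\alpha_i/\alpha_i|=s|\kappa_i-\lambda|\le M(0)$, the $\alpha_i$ stay between positive constants, and $(x,\nu)$ has bounded velocity in $C^1$. So it converges in $C^1$ as $t\to T$, and the limit of $x$ is an immersion. This limit is injective, because $d_{\Sigma_t}(p,q)\le|p-q|/\delta$ by Lemma 1(c). The lower bounds for $s$, $w$ and $m$ keep $s$, $w$, $\lambda$ and the denominator of $\lambda$ positive in the limit. The solution therefore continues beyond $T$, a contradiction. So $T=\infty$.

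**The limit.** By (10) and the monotonicity of $m$ and $M$, all principal curvatures converge uniformly to a constant $1/r\in(0,\infty)$. So the differential of $x-r\nu$ on $\Sigma_t$ tends to zero. The intrinsic diameter of $\Sigma_t$ is at most $2/\delta$. Hence $x-r\nu$ converges uniformly to a constant vector $c$ along some sequence $t_j\to\infty$. Evaluating on the boundary gives $|c|^2=1+r^2$, and $\langle c,\nu\rangle\to-r$ uniformly on $\partial\Sigma_{t_j}$.

For small $\varepsilon>0$ and large $j$, the hypersurface $\Sigma_{t_j}$ misses the two connected sets
$$B\cap\{|z-c|<r-\varepsilon\}\qquad\text{and}\qquad B\cap\{|z-c|>r+\varepsilon\}.$$
The first contains $c/|c|$, which lies in $D_{t_j}$ by Lemma 1(a). The second contains $0\notin K_{t_j}$. So $K_{t_j}$ contains the first set and misses the second. Thus $K_{t_j}$ and $D_{t_j}$ converge to the corresponding sets of a cap $C_r$.

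Volume and boundary area are continuous on convex bodies, both in $\mathbb R^{n+1}$ and in $S$. So $|K|$, $|D|$, $|\partial D|$ and $|\Sigma|=|\partial K|-|D|$ converge to their values for $C_r$. All principal curvatures of $\Sigma_{t_j}$ and $\partial D_{t_j}$ tend uniformly to $1/r$. Hence $W_k(\Sigma_{t_j})\to f_k(r)$. ∎

## 5. Proof of the Theorem

Caps and flat discs give equality in (1) by definition, and have the stated value of $W_{n+1}$ by (4). Suppose $\Sigma$ is not flat. Choose $e$ by Lemma 1(b), fix $l$, and apply Proposition 4.

**The inequalities.** The normal speed is $s-\lambda_l\langle X,\nu\rangle$. By Lemma 2, $W_{n+1}(\Sigma_t)$ is constant, so $W_{n+1}(\Sigma)=f_{n+1}(r)=\frac{\omega_n}{2(n+1)}$. For $k\le n$, Lemma 2 and (5) give
$$\frac d{dt}W_k(\Sigma_t)=\frac{n+1-k}{n+1}\,a_k\,(\lambda_k-\lambda_l).$$
This vanishes for $k=l$ and is nonnegative for $k<l$, by Proposition 3. Therefore
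$$W_l(\Sigma)=f_l(r),\qquad 0<W_k(\Sigma)\le f_k(r)\quad(k<l).$$
By (4), the radii $r_k=f_k^{-1}(W_k(\Sigma))$ are well defined. Since $l$ was arbitrary, $r_0\le r_1\le\dots\le r_n$. This is (1).

**Equality.** As in [GL] and [SWX], we use the Euler–Lagrange equation of an extremal. Suppose $r_k=r_l$ with $k<l$. Then $r_{l-1}=r_l=r$, so the monotone quantity $W_{l-1}(\Sigma_t)$ is constant. Each $\Sigma_t$ is therefore a zero of the nonnegative functional $W_l-f_l\circ f_{l-1}^{-1}(W_{l-1})$.

Fix $t>0$. Since $\Sigma_t$ has positive curvatures, all small variations supported in its interior remain convex. By Lemma 2, $H_l=\gamma H_{l-1}$ on $\Sigma_t$ for a constant $\gamma$.

If $l\ge2$, then (5) gives
$$\int_{\Sigma_t}s\,\frac{H_{l-1}^2-H_lH_{l-2}}{H_{l-1}}=a_l-\gamma a_{l-1}=\int_{\Sigma_t}\langle X,\nu\rangle(H_l-\gamma H_{l-1})=0 .$$
If $l=1$, it gives
$$\int_{\Sigma_t}\langle X,\nu\rangle(H_1^2-H_2)=\gamma a_1-a_2=\int_{\Sigma_t}s(\gamma-H_1)=0 .$$
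The weight $\langle X,\nu\rangle$ is positive almost everywhere. Indeed, $e\in K$ gives $u\le w$, so $\langle X,\nu\rangle=(1-\rho)w-su\ge\frac w2|x-e|^2$.

In both cases Newton's inequality shows that $\Sigma_t$ is totally umbilic. Letting $t\to0$, so is $\Sigma$. Since $n\ge2$ and $\Sigma$ is not flat, it lies on a sphere. That sphere is orthogonal to $S$, so $\Sigma$ is a cap. ∎

## Appendix. The classical inequality in (2)

We recall the proof of Shenfeld and van Handel [SvH]. By approximation and translation, assume that $P$ and $Q$ are smooth and positively curved, with positive support functions $h_P,h_Q$. Fix $1\le k\le n$. Let $h_1,\dots,h_{n-1}$ consist of $n-k$ copies of $h_P$ and $k-1$ copies of $h_Q$, and write $h=h_1$.

For $g\in C^\infty(S)$ put $A_g=\nabla^2g+g\,\mathrm{Id}$. Let $\mathcal D(g,\bar g)$ be the mixed discriminant of $A_g,A_{\bar g},A_{h_2},\dots,A_{h_{n-1}}$. The integral $\int_Sg_0\,\mathcal D(g_1,g_2)$ is symmetric in $g_0,g_1,g_2$. On support functions it is $n+1$ times the corresponding mixed volume [S, Ch. 5].

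The operator $\mathcal Ag=h\,\mathcal D(g,h)/\mathcal D(h,h)$ is elliptic, and it is self-adjoint for the measure $\mu$ with density $\mathcal D(h,h)/h$. Since $\mathcal Ah=h>0$, its largest eigenvalue is $1$ and is simple. Alexandrov's matrix inequality $\mathcal D(g,h)^2\ge\mathcal D(g,g)\mathcal D(h,h)$ [S, §5.5] gives
$$\int(\mathcal Ag)^2d\mu\ \ge\ \int_S h\,\mathcal D(g,g)=\int_S g\,\mathcal D(g,h)=\int g\,\mathcal Ag\,d\mu .$$
So no eigenvalue lies in $(0,1)$, and the form $\int g\,\mathcal A\bar g\,d\mu$ has exactly one positive direction. The reverse Cauchy–Schwarz inequality for this form, applied to $h_P$ and $h_Q$, is $v_k^2\ge v_{k-1}v_{k+1}$. ∎
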